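\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\iprod}[1]{\langle#1\rangle}
\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}

\title{Optimization via Polymorphisms without Correlation Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brown-Cohen and Raghavendra showed that a function $f:[q]^n\to\R^+$ given by
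a value oracle can be approximately minimized in randomized polynomial time
if it admits a measure-preserving, transitive symmetric fractional
polymorphism. Their proof rests on a correlation decay theorem, which uses
hypercontractivity and the Berry--Esseen theorem.

In this work, we give an elementary and self-contained proof. We apply the
polymorphism once to each of two lists of inputs, and deduce that $f$ is
submodular after a reordering of the alphabet. Standard subgradient descent
then minimizes $f$, and the resulting algorithm is deterministic.
\end{abstract}

\section{Introduction}

Many optimization problems are tractable because their solutions can be
combined without raising the average cost. The basic example is submodular
minimization, where two sets are traded for their union and their
intersection. It is natural to ask which other ways of combining solutions
lead to efficient algorithms, even when the cost function can only be
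accessed by querying its values.

\paragraph{Fractional polymorphisms.}
The question is made precise by the following notion. An operation
$p:[q]^k\to[q]$ acts on $k$ points of $[q]^n$ one coordinate at a time.

\begin{definition}
A distribution $\cP$ over operations $p:[q]^k\to[q]$ is a \emph{fractional
polymorphism} of $f:[q]^n\to\R$, or $f$ \emph{admits} $\cP$, if for all
$x^{(1)},\dots,x^{(k)}\in[q]^n$,
\begin{equation}\label{eq:poly}
  \E_{p\sim\cP} f\big(p(x^{(1)},\dots,x^{(k)})\big)
  \le \frac1k\sum_{j=1}^k f(x^{(j)}).
\end{equation}
\end{definition}

Brown-Cohen and Raghavendra \cite{BR15} singled out two properties of $\cP$.

\begin{definition}
$\cP$ is \emph{measure preserving} if for all $a,a_1,\dots,a_k\in[q]$,
\[ \Pr_{p\sim\cP}[\,p(a_1,\dots,a_k)=a\,]=\frac{|\{j: a_j=a\}|}{k}. \]
It is \emph{transitive symmetric} if for each $p\in\supp(\cP)$ and all
$i,j\in[k]$, some permutation of the arguments sends $i$ to $j$ and leaves
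$p$ unchanged.
\end{definition}

Throughout, $k\ge2$. This is implicit in \cite{BR15}, since the identity
operation has both properties and is admitted by every function. As in that
paper, $q$ and $\cP$ are fixed, and $n$ grows.

\subsection{Our Results}

We give a new proof of the main result of \cite{BR15} (Theorem 1.15 there),
with a deterministic algorithm in place of a randomized one.

\begin{theorem}\label{thm:main}
Let $\cP$ be measure preserving and transitive symmetric. There is a
deterministic algorithm that, given $\eps\in(0,1]$ and a value oracle for a
function $f:[q]^n\to\R^+$ admitting $\cP$, makes $O(n^3q^3/\eps^2)$ queries,
runs in time $\poly(n,1/\eps)$, and outputs $x\in[q]^n$ with
\[ f(x)\le\min_{y\in[q]^n}f(y)+\eps\norm f_\infty . \]
\end{theorem}

The reason for the theorem is that its hypothesis forces submodularity.

\begin{theorem}\label{thm:order}
Let $\cP$ be measure preserving and transitive symmetric. There is a total
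order on $[q]$, computable from $\cP$, with respect to which every
$f:[q]^n\to\R$ admitting $\cP$ is submodular.
\end{theorem}

Conversely, a submodular function admits the uniform distribution on
$\{\min,\max\}$, which has both properties. So Theorem~\ref{thm:main} applies
to exactly those nonnegative functions that are submodular for some order of
the alphabet.

The proofs of both theorems are given in full and rely on no outside result.
If one is willing to quote a strongly polynomial algorithm for submodular
minimization, the error term also disappears (Corollary~\ref{cor:exact}).

\subsection{Related Work}

The proof in \cite{BR15} iterates the polymorphism on a distribution over
$[q]^n$ and shows that the coordinates become nearly independent. This takes
a singular value analysis, hypercontractivity and the Berry--Esseen theorem.
It yields a sampling estimate for the convex extension of $f$, which is
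passed to a gradient-free optimization method. We use none of these steps.
The correlation decay theorem itself does not assume measure preservation
and is of separate interest; we do not reprove it.

The work closest to Theorem~\ref{thm:order} concerns valued constraint
languages that contain all unary cost functions. Kolmogorov and
\v{Z}ivn\'y \cite{KZ13} define a graph on ordered pairs of labels, whose
edges record the signs of the $2\times2$ differences \eqref{eq:delta} of all
binary functions expressible in the language. For a finite-valued language
whose graph has no loop, they construct a \emph{symmetric tournament pair}
multimorphism; the same method is used in the recent work \cite{GMO26}. Such
a multimorphism can be converted into submodularity for a total order. This
is implicit in Cohen, Cooper and Jeavons \cite{CCJ08}, and is proved in
\cite[Section 4]{Kol12} and \cite[Appendix A]{KTZ15}.

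Theorem~\ref{thm:order} can be derived by chaining these results, after
checking that the functions admitting $\cP$ give a graph with no loop. We
therefore regard its statement as implicit in that literature, although we
have not seen the consequence for \cite{BR15} recorded. That route composes
edges of the graph by gadgets, two-colors the graph, and then removes the
cycles of a tournament by reversing arcs. Our contribution is a direct
argument that needs none of this. The idea of comparing pairs of labels
through $2\times2$ differences is taken from \cite{KZ13}.

The remaining ingredients are classical, and we include their short proofs.
They are R\'edei's theorem that a tournament has a Hamiltonian path
\cite{Red34}, the local criterion for submodularity \cite{Top78}, and
subgradient descent on the Lov\'asz extension \cite{Edm70,Lov83}, which Bach
\cite{Bac19} develops for products of chains.

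\subsection{Technical Overview}

Give a random operation $p\sim\cP$ a single letter $b$ and $k-1$ copies of a
letter $a$, and let $E_{ab}$ be the event that it returns $b$. Measure
preservation says that this event has probability $1/k$. Symmetry says that
it does not matter where the lone $b$ is placed.

Now do this in two coordinates at once. The two lone letters can be placed
in the same input or in different inputs, and the output is the same either
way. The two resulting instances of \eqref{eq:poly} show that the sign of a
$2\times2$ difference of $f$ forces two of the events to be equal or to be
disjoint. This tells us how to sort the alphabet so that all differences
between consecutive letters are nonpositive, which is submodularity.

\section{Background}\label{sec:background}

We write $[q]=\{1,\dots,q\}$ with $q\ge2$, and $e_i$ for the $i$th standard
basis vector. Given a total order on $[q]$, let $x\wedge y$ and $x\vee y$
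denote the coordinatewise minimum and maximum. A function $f$ is
\emph{submodular} if
\[ f(x\wedge y)+f(x\vee y)\le f(x)+f(y)\qquad\text{for all }x,y\in[q]^n. \]

A \emph{slice} of $f$ is a function $g:[q]^2\to\R$ obtained by fixing all
but two coordinates. For $a\ne b$ and $c\ne d$, put
\begin{equation}\label{eq:delta}
  \Delta_g(a,b;c,d)=g(a,c)+g(b,d)-g(a,d)-g(b,c).
\end{equation}
This changes sign if we exchange $a$ with $b$, or $c$ with $d$.
Submodularity need only be checked on consecutive letters.

\begin{lemma}\label{lem:local}
If $\Delta_g(a,a+1;c,c+1)\le0$ for every slice $g$ of $f$ and all
$a,c\in[q-1]$, then $f$ is submodular for the order $1<2<\dots<q$.
\end{lemma}

\begin{proof}
The hypothesis says that an increment $f(x+e_i)-f(x)$ does not grow when a
coordinate other than $i$ is raised. Given $x$ and $y$, walk up from
$x\wedge y$ to $x$ in unit steps. Shifting this walk by the vector
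$y-(x\wedge y)\ge0$ gives a walk from $y$ to $x\vee y$. The shift is zero in
every coordinate along which the walk moves, so no increment grows. Summing
the increments gives $f(x\vee y)-f(y)\le f(x)-f(x\wedge y)$.
\end{proof}

\section{Submodularity from Symmetric Polymorphisms}\label{sec:order}

In this section we prove Theorem~\ref{thm:order}. Fix a measure-preserving,
transitive symmetric $\cP$. For distinct $a,b\in[q]$, define
\[ E_{ab}=\{p\in\supp(\cP): p(b,a,\dots,a)=b\}. \]
By measure preservation, $E_{ab}$ has probability exactly $1/k$, and all
other operations in the support return $a$ on this input. For the same
reason $p(a,\dots,a)=a$ for every $p\in\supp(\cP)$. Hence, if $f$ admits
$\cP$, then so does each of its slices.

For intuition, suppose $\cP$ is uniform on $\{\min,\max\}$. Then $E_{ab}$ is
$\{\max\}$ when $a<b$ and $\{\min\}$ when $a>b$, so the order can be read off
from these sets. The next lemma shows that they control the signs of the
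differences \eqref{eq:delta} in general.

\begin{lemma}\label{lem:two}
Suppose $g:[q]^2\to\R$ admits $\cP$, and let $\Delta=\Delta_g(a,b;c,d)$ with
$a\ne b$ and $c\ne d$.
\begin{enumerate}
\item[(i)] If $\Delta>0$, then $E_{ab}\cap E_{cd}=\emptyset$.
\item[(ii)] If $\Delta<0$, then $E_{ab}=E_{cd}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider two lists of $k$ points of $[q]^2$, each ending in $k-2$ copies of
$(a,c)$:
\begin{align*}
  L_1&:\quad (b,c),\ (a,d),\ (a,c),\dots,(a,c),\\
  L_2&:\quad (b,d),\ (a,c),\ (a,c),\dots,(a,c).
\end{align*}
If the average of $g$ over $L_1$ is $m$, then its average over $L_2$ is
$m+\Delta/k$.

Transitive symmetry gives $p(c,d,c,\dots,c)=p(d,c,c,\dots,c)$, so each
$p\in\supp(\cP)$ returns the same point on both lists. Let
$\gamma=\Pr[E_{ab}\cap E_{cd}]$. The point returned is $(b,d)$ with
probability $\gamma$, is $(b,c)$ or $(a,d)$ with probability $1/k-\gamma$
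each, and is $(a,c)$ with probability $1-2/k+\gamma$. The expected value of
$g$ at this point is therefore $m+\gamma\Delta$. Applying \eqref{eq:poly} to
the two lists, we get
\[ \gamma\Delta\le0\qquad\text{and}\qquad\gamma\Delta\le\Delta/k . \]
If $\Delta>0$, the first inequality gives $\gamma=0$, which is (i). If
$\Delta<0$, the second gives $\gamma\ge1/k$. Both $E_{ab}$ and $E_{cd}$ have
probability $1/k$ and lie in the support, so they are equal.
\end{proof}

We now sort the alphabet.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Number the operations of $\supp(\cP)$ arbitrarily, and let $\ell(a,b)$ be the
smallest number of an operation in the nonempty set $E_{ab}$.

Write the letters of $[q]$ in a row. Call two letters an \emph{inversion} if
$a$ is to the left of $b$ and $\ell(a,b)>\ell(b,a)$. Swapping two adjacent
letters that form an inversion removes that inversion and affects no other
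pair. So after at most $\binom q2$ swaps, no two adjacent letters form an
inversion. Rename the letters so that the row reads $1,2,\dots,q$. Then
\begin{equation}\label{eq:sorted}
  \ell(a,a+1)\le\ell(a+1,a)\qquad\text{for all }a\in[q-1].
\end{equation}

Let $f$ admit $\cP$. Suppose that some slice $g$ has $\Delta_g(a,b;c,d)>0$
with $b=a+1$ and $d=c+1$. Then $\Delta_g(b,a;c,d)$ and $\Delta_g(a,b;d,c)$
are negative, so Lemma~\ref{lem:two}(ii) gives $E_{ba}=E_{cd}$ and
$E_{ab}=E_{dc}$. Together with \eqref{eq:sorted}, this yields
\[ \ell(a,b)\le\ell(b,a)=\ell(c,d)\le\ell(d,c)=\ell(a,b). \]
Thus $\ell(a,b)=\ell(c,d)$, and the operation with this number lies in both
$E_{ab}$ and $E_{cd}$. This contradicts Lemma~\ref{lem:two}(i). By
Lemma~\ref{lem:local}, $f$ is submodular.
\end{proof}

\section{Optimization in the Value Oracle Model}\label{sec:algorithm}

By Theorem~\ref{thm:order}, we may rename the letters so that $f$ is
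submodular for the order $1<\dots<q$. It remains to minimize such a function.
The algorithm and its analysis are standard \cite{Edm70,Lov83,Bac19}.

Let $U=[n]\times[q-1]$ and $N=|U|$. We view $(i,a)\in U$ as the \emph{move}
that raises coordinate $i$ from $a$ to $a+1$. Define the convex set
\[ K=\{z\in\R^U:\ 1\ge z_{i,1}\ge\dots\ge z_{i,q-1}\ge0
   \text{ for all }i\in[n]\}. \]
A point $y\in[q]^n$ is encoded by the vector $\chi^y\in K$ with
$\chi^y_{i,a}=1$ if $a<y_i$, and $\chi^y_{i,a}=0$ otherwise.

\begin{center}
\fbox{\begin{minipage}{0.94\linewidth}
\textbf{Input:} $\eps\in(0,1]$ and a value oracle for $f$.

\smallskip
Set $z=0$, and repeat the following for $\lceil N^2/\eps^2\rceil$ rounds.
\begin{enumerate}\itemsep0pt
\item List the moves as $u_1,\dots,u_N$ with $z_{u_1}\ge\dots\ge z_{u_N}$,
  breaking ties in favor of moves $(i,a)$ with smaller $a$.
\item Starting from $x^0=(1,\dots,1)$, perform these moves in order to obtain
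  $x^1,\dots,x^N$. Query $f$ at all $N+1$ points, and define $w\in\R^U$ by
  $w_{u_t}=f(x^t)-f(x^{t-1})$.
\item If $w\ne0$, replace $z$ by the point of $K$ nearest to
  $z-\dfrac\eps N\cdot\dfrac{w}{\norm w_\infty}$ in Euclidean distance.
\end{enumerate}
\textbf{Output:} a queried point with the smallest value of $f$.
\end{minipage}}
\end{center}

Since $z\in K$, the moves of each coordinate are listed in increasing order
of $a$. So step 2 is well defined, and it ends at $x^N=(q,\dots,q)$. The next
lemma says that a round either queries a good point or finds a direction
leading toward one.

\begin{lemma}\label{lem:greedy}
In every round, before $z$ is updated, and for every $y\in[q]^n$,
\[ \min_t f(x^t)-f(y)\le\iprod{w,z-\chi^y}. \]
\end{lemma}

\begin{proof}
Put $s_t=z_{u_t}$ for $t\in[N]$, and $s_0=1$, $s_{N+1}=0$. The numbers
$s_t-s_{t+1}$ are nonnegative and sum to $1$, so summation by parts gives
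\begin{equation}\label{eq:avg}
  f(x^0)+\iprod{w,z}=\sum_{t=0}^N(s_t-s_{t+1})f(x^t)\ge\min_t f(x^t).
\end{equation}
Next consider the points $y^t=y\wedge x^t$, which lead from $y^0=x^0$ to
$y^N=y$. Let $u_t=(i,a)$. If $a\ge y_i$, then $y^t=y^{t-1}$. If $a<y_i$,
then $y^t\vee x^{t-1}=x^t$ and $y^t\wedge x^{t-1}=y^{t-1}$, so submodularity
gives $f(y^t)-f(y^{t-1})\ge w_{u_t}$. Summing over $t$, we obtain
$f(y)\ge f(x^0)+\iprod{w,\chi^y}$. Combining this with \eqref{eq:avg} proves
the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $y$ minimize $f$, and suppose that every queried point has value greater
than $f(y)+\eps\norm f_\infty$. As $f$ is nonnegative,
$\norm w_\infty\le\norm f_\infty$. Lemma~\ref{lem:greedy} then gives
$\iprod{w,z-\chi^y}>\eps\norm w_\infty$ in every round. In particular
$w\ne0$, and $v=w/\norm w_\infty$ satisfies $\iprod{v,z-\chi^y}>\eps$ and
$\norm v_2^2\le N$. Projecting onto the convex set $K$ does not increase the
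distance to $\chi^y\in K$. Hence the updated point $z'$ satisfies
\[ \norm{z'-\chi^y}_2^2
   \le\norm{z-\chi^y}_2^2-\frac{2\eps}{N}\iprod{v,z-\chi^y}
      +\frac{\eps^2}{N^2}\norm v_2^2
   <\norm{z-\chi^y}_2^2-\frac{\eps^2}{N}. \]
The squared distance starts at no more than $N$, so after
$\lceil N^2/\eps^2\rceil$ rounds it is negative, a contradiction.

The algorithm makes $(N+1)\lceil N^2/\eps^2\rceil=O(n^3q^3/\eps^2)$ queries.
Apart from these, a round consists of one sort, $O(N)$ arithmetic operations
and one projection. The projection splits into $n$ projections onto a fixed
simplex in $\R^{q-1}$, each of which is a problem of constant size.
\end{proof}

\paragraph{Exact minimization.}
The following consequence is not needed for Theorem~\ref{thm:main}, and it is
the only place where we use an outside result. Let $\mathcal L$ be a family
of subsets of $U$ that contains $\emptyset$ and $U$ and is closed under union
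and intersection. Suppose that for each $u\in U$ we are given the smallest
member of $\mathcal L$ containing $u$. Schrijver \cite{Sch00} showed that any
submodular function on $\mathcal L$ can then be minimized deterministically
with $\poly(|U|)$ value queries and arithmetic operations.

\begin{corollary}\label{cor:exact}
If $f:[q]^n\to\R$ admits a measure-preserving, transitive symmetric
fractional polymorphism, then an exact minimizer of $f$ can be found
deterministically with $\poly(n)$ queries and arithmetic operations.
\end{corollary}

\begin{proof}
Order the alphabet by Theorem~\ref{thm:order}, and identify $y\in[q]^n$ with
the set $\{(i,a)\in U:a<y_i\}$. This turns $\vee$ and $\wedge$ into union and
intersection, so $f$ becomes a submodular function on a family $\mathcal L$
as above. The smallest member containing $(i,a)$ is $\{(i,1),\dots,(i,a)\}$.
\end{proof}

\begin{thebibliography}{GMO{+}26}

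\bibitem[Bac19]{Bac19}
F.~Bach.
\newblock Submodular functions: from discrete to continuous domains.
\newblock \emph{Math. Program.} 175, 2019. arXiv:1511.00394.

\bibitem[BR15]{BR15}
J.~Brown-Cohen and P.~Raghavendra.
\newblock Combinatorial optimization algorithms via polymorphisms.
\newblock arXiv:1501.01598, 2015.

\bibitem[CCJ08]{CCJ08}
D.~A. Cohen, M.~C. Cooper, and P.~G. Jeavons.
\newblock Generalising submodularity and Horn clauses: tractable optimization
problems defined by tournament pair multimorphisms.
\newblock \emph{Theoret. Comput. Sci.} 401, 2008.

\bibitem[Edm70]{Edm70}
J.~Edmonds.
\newblock Submodular functions, matroids, and certain polyhedra.
\newblock In \emph{Combinatorial Structures and Their Applications}, Gordon
and Breach, 1970.

\bibitem[GMO{+}26]{GMO26}
J.~Greilhuber, D.~Marx, G.~Osipov, M.~Piecyk, P.~Rz\k{a}\.zewski, and
S.~\v{Z}ivn\'y.
\newblock Tight algorithms for conservative finite-valued CSPs parameterized
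by treewidth.
\newblock arXiv:2611.16729, 2026.

\bibitem[Kol12]{Kol12}
V.~Kolmogorov.
\newblock The power of linear programming for valued CSPs: a constructive
characterization.
\newblock arXiv:1207.7213, 2012.

\bibitem[KTZ15]{KTZ15}
V.~Kolmogorov, J.~Thapper, and S.~\v{Z}ivn\'y.
\newblock The power of linear programming for general-valued CSPs.
\newblock \emph{SIAM J. Comput.} 44(1), 2015. arXiv:1311.4219.

\bibitem[KZ13]{KZ13}
V.~Kolmogorov and S.~\v{Z}ivn\'y.
\newblock The complexity of conservative valued CSPs.
\newblock \emph{J. ACM} 60(2), 2013. arXiv:1110.2809. For the finite-valued
case see also arXiv:1008.1555.

\bibitem[Lov83]{Lov83}
L.~Lov\'asz.
\newblock Submodular functions and convexity.
\newblock In \emph{Mathematical Programming: The State of the Art}, Springer,
1983.

\bibitem[R\'ed34]{Red34}
L.~R\'edei.
\newblock Ein kombinatorischer Satz.
\newblock \emph{Acta Litt. Sci. Szeged} 7, 1934.

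\bibitem[Sch00]{Sch00}
A.~Schrijver.
\newblock A combinatorial algorithm minimizing submodular functions in
strongly polynomial time.
\newblock \emph{J. Combin. Theory Ser. B} 80(2), 2000.

\bibitem[Top78]{Top78}
D.~M. Topkis.
\newblock Minimizing a submodular function on a lattice.
\newblock \emph{Oper. Res.} 26(2), 1978.

\end{thebibliography}

\end{document}
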